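\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\d{\partial}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\e{\epsilon}
\def\k{\kappa}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\title{Causal Holography of Non-Generic Traversing Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A {\sf traversing} vector field on a compact manifold $X$ induces a {\sf causal order} on $\d X$. Katz proved that, among boundary generic fields, this order determines $X$ and its foliation by trajectories up to a homeomorphism, and up to a diffeomorphism under a further restriction on the tangencies.

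We study the problem without genericity. For arbitrary traversing fields, every homeomorphism of the boundaries that identifies the causal orders extends to a topological conjugacy. Our main result recovers the smooth structure of $X$, in every dimension. If the boundary map is a diffeomorphism and {\sf one} of the two fields has only tangencies of finite order, then the conjugacy is a uniform limit of diffeomorphisms with the same boundary values. This applies to all real analytic traversing flows, although such flows need not be smoothly conjugate.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected smooth $(n+1)$-manifold with boundary, $n\ge1$. A smooth vector field $v$ on $X$ is {\sf traversing} if it has a {\sf Lyapunov function}, a smooth $f$ with $vf>0$. Every trajectory of such a field begins and ends on $\d X$. For $p,q\in\d X$ write $p\prec q$ if $q$ comes after $p$ on one trajectory. This is the {\sf causal order}. When trajectories meet $\d X$ in finite sets, it is generated by the causality map $C_v$ of \cite{K1}, which sends a point to its successor.

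Given two traversing fields $v_1,v_2$ on $X_1,X_2$, call a bijection $\phi:\d X_1\to\d X_2$ {\sf causal} if $p\prec q\Leftrightarrow\phi(p)\prec\phi(q)$. A {\sf conjugacy} is a homeomorphism $X_1\to X_2$ that maps oriented trajectories onto oriented trajectories.

The Holography Theorem of Katz \cite[Theorem 4.1]{K1} says that a causal diffeomorphism extends to a conjugacy when both fields are {\sf boundary generic}. This hypothesis is a tower of transversality conditions, one for each order of tangency; in particular it bounds these orders by $n+1$. The conjugacy is a diffeomorphism under an additional ``Property $\mathsf A$'', which is conjectured to be unnecessary \cite{K1,K2}. The sequels \cite{K3,K4,K2} also work with generic fields. In \cite{K2} the smooth type of $X$ is recovered from richer data, which include the boundary values of all smooth first integrals. We ask:

\emph{``How much of $X$ does the causal order remember when $v$ is not in general position?''}

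Outside the generic class the smooth structure cannot be recovered by proving that the conjugacy is a diffeomorphism. Even for real analytic data, every conjugacy that extends $\phi$ may fail to be Lipschitz along a whole trajectory (Example \ref{ex}). We show that these singularities nevertheless cannot hide an exotic smooth structure.
\smallskip

{\sf In Section 2}, we introduce fields of {\sf finite type}. Their trajectories are tangent to $\d X$ to finite order, with no transversality condition and no bound on the order. Boundary generic fields and real analytic traversing fields have finite type.
\smallskip

{\sf In Section 3}, we construct functions on the trajectory space which are $C^1$ on $\d X$ and grow as fast as the conjugacy degenerates.
\smallskip

{\sf In Section 4}, we prove the following for a causal homeomorphism $\phi$.
\begin{itemize}
\item For \emph{all} traversing $v_1,v_2$, the map $\phi$ extends to a conjugacy (Theorem \ref{top}).
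\item If $\phi$ is a diffeomorphism and $v_1$ has finite type, then $\phi$ \emph{extends to a diffeomorphism} $X_1\to X_2$, arbitrarily close to the conjugacy. The traversing field $v_2$ is arbitrary. This is our main result, Theorem \ref{main}.
\item If, in addition, $v_1$ satisfies the first of the transversality conditions, then some conjugacy extending $\phi$ is a diffeomorphism exactly when $v_2$ satisfies that condition too (Theorem \ref{smooth}).
\end{itemize}

{\sf In Section 5}, we apply these results to analytic, time-dependent and geodesic flows. We do not know whether finite type can be omitted from Theorem \ref{main}; see Question \ref{q}.
\smallskip

The construction of a conjugacy by transporting a Lyapunov function is due to Katz. The mollification of Lipschitz maps into diffeomorphisms goes back to Shikata \cite{S}. Kondo and Tanaka \cite{KT} carry it out when the convex hull of the limit differentials at each point consists of invertible maps. Our Lemma \ref{star} replaces this convex hull by a star-shaped set. The way we reach a Lipschitz map, by adding monotone functions to the coordinates, resembles Minty's parametrization of monotone graphs \cite{M}.

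\section{Preliminaries: boxes and vector fields of finite type}

Put $Y=\d X$. Attach to $X$ a thin open exterior collar to get $\hat X$, and extend $v,f$ so that $vf>0$. Rescale $v$ so that $vf=1$. Write $X=\{z\le0\}$, where $0$ is a regular value of the smooth function $z$. A {\sf trajectory} is a component of the intersection of $X$ with an integral curve. It is a segment or a point, and its points on $Y$ are its {\sf contacts}. Let $\Gamma:X\to\mathcal T(v)$ be the projection onto the space of trajectories. A function is {\sf invariant} if it is constant on trajectories.

A {\sf box} is a chart $B=[u_0,u_1]\times D\subset\hat X$, $D\subset\R^n$, with coordinates $(u,\xi)$, such that $u=f$, $v=\d_u$, and the faces $\{u_0,u_1\}\times D$ miss $X$. Then $B\cap X$ is a union of trajectories. The integral curve through a trajectory $\g$ has points outside $X$ arbitrarily close to both ends of $\g$. So every neighborhood of $\g$ contains a box around $\g$. This has two consequences.
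\begin{itemize}
\item The space $\mathcal T(v)$ is compact and Hausdorff. Hence $\Gamma|_Y$ is a quotient map, and $(\Gamma,f):X\to\mathcal T(v)\times\R$ is an embedding.
\item A compactly supported smooth function of $\xi$ extends by zero to a smooth invariant function on $X$. This gives invariant partitions of unity. Near any given trajectory, their members are smooth functions of box coordinates $\xi$.
\end{itemize}

Let $\d_2X=Y\cap\{vz=0\}$ be the tangency locus. A trajectory is {\sf regular} if it misses $\d_2X$; its only contacts are then its two ends. Near a regular trajectory, an invariant function $\psi$ that is $C^k$ on $Y$ is a $C^k$ function of $\xi$.

\begin{definition}
The {\sf multiplicity} of $p\in Y$ is the least $k$ with $v^kz(p)\ne0$. The field $v$ has {\sf finite type} if every point of $Y$ has finite multiplicity. \hfill$\diamondsuit$
\end{definition}

Let $v$ have finite type. A trajectory $\g$ has finitely many contacts $p_1\prec\dots\prec p_q$, with multiplicities $k_j$. If $q=1$, then $k_1$ is even. If $q>1$, then $k_1,k_q$ are odd and the others are even.

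Take a box in which $\g=X\cap\{\xi=0\}$. Choose linear coordinates $\xi=(x,y)\in\R\times\R^{n-1}$ such that $z_x\ne0$ at those $p_j$ where $z_u=0$. The field $w=z_x\d_u-z_u\d_x$ is tangent to $Y$ and to the planes $y=\mathrm{const}$, and $w(p_j)\neq0$. So $Y$ has coordinates $(s,y)$ centered at $p_j$ with $\d_s=w$. We write $\psi_j(s,y)$ for the restriction of a function $\psi$ to this chart. Then $\d_sx_j=-vz$, and $x_j(s,0)$ has a zero of order exactly $k_j$ at $s=0$.

Now shrink the box to $|x|\le r$, $|y|<r'$, where $r'\ll r\ll1$. Then the following hold.
\begin{itemize}
\item $Y\cap B$ consists of $q$ {\sf sheets} $Y_j\ni p_j$. Each meets each plane $y=\mathrm{const}$ in an arc, on which $\d_sx_j$ has finitely many zeros.
\item Each plane section $X^y$ of $X\cap B$ is a disk. Its boundary consists of these $q$ arcs, coherently oriented by $w$, alternating with $q$ regular trajectories on the lines $x=\pm r$.
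\item $X^0\setminus\g$ consists of $q$ strips of regular trajectories, the {\sf legs} of $\g$. Each leg is bounded by two half-arcs, and the legs link all the sheets in one cycle.
\end{itemize}
Indeed, for $y=0$ the function $x$ is strictly monotone on each half of each arc. So the arcs cut the rectangle into disks, and only one disk lies in $X$ because every arc touches $\g$. The picture persists for small $y$ by transversality.

We call such a box {\sf adapted}, with {\sf axis} $\g$. Every trajectory inside it is the axis of a smaller adapted box with the same coordinates, up to translation. By Fubini's theorem $\d_2X$ has measure zero in $Y$. If $\psi$ is invariant and $C^1$ on $Y$, then at an end of a regular trajectory
\begin{equation}\label{chain}
\d_s\psi_j=\d_x\psi\cdot\d_sx_j,\qquad \d_y\psi_j=\d_y\psi+\d_x\psi\cdot\d_yx_j.
\end{equation}

\section{On invariant functions for flows of finite type}

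In this section $v$ has finite type and $B$ is an adapted box with axis $\g$. We fix an invariant map $g:B\cap X\to\R^N$ which is smooth on $Y$ and has $x,y$ among its components. Call a contact $p_j$ {\sf stationary} if $\d_sg_j(0)=0$, and put $M_j=\d_yg_j(0)$.

\begin{lemma}\label{legs}
{\rm(a)} Contacts of even multiplicity are stationary.

{\rm(b)} Along each leg, $\d_xg/|\d_xg|$ has a limit $T$ at $\g$, the {\sf direction} of the leg. Either all legs have the same direction, or all contacts are stationary and all $M_j$ are equal.
\end{lemma}

\begin{proof}
Assume $g(\g)=0$, and write $x_j(s,0)=a_js^{k_j}+\cdots$ and $g_j(s,0)=c_js^{m_j}+\cdots$ with $a_j\neq 0$, $c_j\ne0$, $m_j\le k_j$. The limit $T$ exists and equals $\lim\sgn(x)\,g/|g|$. On both halves of the $j$-th arc, $|x|\asymp|g|^{k_j/m_j}$ and $\R g\to\R c_j$. Since $g$ is invariant and the legs link all the sheets, neither $\theta=k_j/m_j$ nor the line $\R c_j$ depends on $j$.

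If $q=1$, both half-arcs bound the only leg. So $g/|g|$ has the same limit on both, $m_1$ is even, and both claims hold. Let $q>1$. Then $k_1$ is odd and $k_jm_1=k_1m_j$, so $m_j$ is even whenever $k_j$ is. This proves (a).

Put $e=\langle g,c_1\rangle$, so that $e_j(s,0)=b_js^{m_j}+\cdots$ with $b_j\ne0$. Suppose that $\theta$ is an integer. It divides $k_1$, so it is odd. The quotient $x/e^\theta$ has the same nonzero limit on both halves of each arc, hence on all legs. Therefore $T=\sgn(e/x)\,c_1/|c_1|$ is the same for all legs.

Suppose that $\theta$ is not an integer. Then all $m_j\ge2$, so all contacts are stationary. Assume that some leg links sheets $Y_i,Y_j$ with $M_i\ne M_j$. By \eqref{chain}, the columns of $M_i-M_j$ are multiples of $T$, so $\d_ye_i(0)\ne\d_ye_j(0)$. Hence
$$Z=\{(s,s',y):\ e_i(s,y)=e_j(s',y)\}$$
is a smooth hypersurface near the origin of $\R^{n+1}$. The pairs of ends of regular trajectories form an $n$-dimensional, hence open, submanifold of $Z$. It accumulates at the origin, and $x_i(s,y)-x_j(s',y)$ vanishes on it. So this function is flat on $Z$ at the origin, and its Taylor series is divisible by that of $e_i-e_j$.

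Set $y=0$, give $s,s'$ the weights $1/m_i,1/m_j$, take the terms of lowest weight, and set $s'=1$. We find that $b_is^{m_i}-b_j$ divides $a_is^{k_i}-a_j$. Thus every $m_i$-th root of unity is a $k_i$-th root of unity. So $\theta$ is an integer, a contradiction.
\end{proof}

The basic case of the next lemma is $\mu_j(\zeta)=|\zeta|$. Then $t$ is the arc length of the curves $x\mapsto g(x,y)$.

\begin{lemma}\label{prim}
Let $\mu_1,\dots,\mu_q$ be smooth functions on $\R^N\setminus0$, positively homogeneous of degree $1$. Assume that $\mu_i(\d_xg)=\mu_j(\d_xg)$ on every regular trajectory with ends on $Y_i$ and $Y_j$. Then there is an invariant function $t$ on $B\cap X$, of class $C^1$ on $Y$, such that $\d_xt=\mu_j(\d_xg)$ on regular trajectories with an end on $Y_j$.

Moreover, put $G=(g,t)$, and let $T$ be the direction of a leg adjacent to $Y_i$. Then, for all $j$, the vector $\d_sG_j(0)$ and the columns of $\d_yG_j(0)-\d_yG_1(0)$ are multiples of $(T,\mu_i(T))$.
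\end{lemma}

\begin{proof}
Let $\Omega\subset Y\cap B$ be the open set where $\d_sg\ne0$. Its complement is finite on each arc. By Lemma \ref{legs}(a), applied to all trajectories in $B$, the function $\d_sx$ does not change sign along an arc at a point of $\Omega$. So $\sgn\d_sx$ extends to a locally constant function $\sigma:\Omega\to\{\pm1\}$. On $Y_j$ put $\nu=\sigma\mu_j(\sigma\,\d_sg_j)$ in $\Omega$, and $\nu=0$ elsewhere. This function is continuous, and it is smooth with bounded gradient in $\Omega$. Hence it is Lipschitz.

On the circle $\d X^y$ consider the $1$-form equal to $\nu\,ds$ on the arcs and to $0$ on the connecting trajectories. Outside a finite set it equals $\mu_j(\d_xg)\,dx$ on the $j$-th arc. Let $I\subset\d X^y$ be the whole circle, or a subarc with both ends on one trajectory. Any other regular trajectory with $|x|<r$ is a crosscut of the disk $X^y$ which does not separate the ends of $I$. So $I$ contains both of its ends or neither. At these two ends the circle crosses the level of $x$ in opposite directions, while the coefficient of $dx$ is the same. Thus the integral over $I$ is zero.

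Let $t$ be the primitive of this form that vanishes at a chosen corner of $\d X^y$. We have shown that $t$ is invariant. It is $C^1$ on $Y$: the derivative $\d_st=\nu$ is continuous, and so are the integrals $\int\d_y\nu\,ds$, by dominated convergence.

By \eqref{chain}, if a leg with direction $T$ links $Y_i$ and $Y_j$, then $\d_sG_i(0)$, $\d_sG_j(0)$ and the columns of $\d_yG_i(0)-\d_yG_j(0)$ are multiples of $(T,\mu_i(T))=(T,\mu_j(T))$. In the first alternative of Lemma \ref{legs}(b), this vector is common to all legs. In the second, all these multiples have zero $g$-component, so they vanish.
\end{proof}

It follows that the images of $d(G|_Y)$ at the contacts of $\g$ lie in the $n$-plane spanned by $(T,\mu_i(T))$ and the columns of $\d_yG_1(0)$. This plane projects injectively to $\R^N$, because the $y$-components of $T$ are zero and those of $M_1$ form the identity matrix. The same applies to every trajectory in $B$, and we obtain:
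\begin{equation}\label{rank}
\parbox{0.84\textwidth}{\emph{For each trajectory, the images of $d(g|_Y)$ at its contacts span a space of dimension at most $n$, and there is one linear functional $\lambda$ such that $d(t|_Y)=\lambda\circ d(g|_Y)$ at all its contacts.}}
\end{equation}

For the arc length, $\det\d(t,y)/\d(x,y)=|\d_xg|$. We need a similar function for the transversal coordinates of a second flow, which may have infinite type.

\begin{lemma}\label{second}
Let $g=(\xi,\xi')$, where $\xi'$ has values in $\R^n$ and $d(\xi'|_Y)$ has rank at least $n-1$. After an orientation-preserving linear change of $\xi'=(x',y')$ and a shrinking of $B$, there is an invariant function $t'$, of class $C^1$ on $Y$ and satisfying \eqref{rank}, such that on regular trajectories
$$\det\frac{\d(t',y')}{\d(x,y)}\ge\tfrac13|\d_xg|,\qquad|\d_xt'|\le C|\d_xg|.$$
\end{lemma}

\begin{proof}
Choose the coordinates so that $d(y'|_Y)$ has rank $n-1$ at all $p_j$. Then $d_j=\det\d_yy'_j(0)$ is nonzero at stationary contacts (for $n=1$, put $d_j=1$). Let $T$ be the direction of some leg.

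Consider a regular trajectory with ends on $Y_i,Y_j$, and put $\zeta=\d_xg$. Let $G=(g,t)$ with $t$ the arc length. At the ends, $\d_sG_i$, $\d_sG_j$ and the columns of $\d_yG_i-\d_yG_j$ are multiples of $(\zeta,|\zeta|)$. As the trajectory approaches $\g$, they tend to multiples of $(T,1)$, by Lemma \ref{prim}. Therefore
\begin{equation}\label{dir}
\zeta/|\zeta|\to T,\quad\text{unless $p_i,p_j$ are both stationary and $M_i=M_j$.}
\end{equation}

The linear map $y'$ has rank $n-1$ on the $n$-plane spanned by $T$ and the columns of $M_1$, since this plane contains $dg(T_{p_1}Y)$. Also $M_j\equiv M_1$ modulo $T$. So there is a linear functional $\ell$ on $\R^{2n}$ for which the linear functions
$$\Delta_j(\zeta)=\det\begin{pmatrix}\ell(\zeta)&\ell(M_j)\\ y'(\zeta)&y'(M_j)\end{pmatrix}$$
all equal $1$ at $T$. Choose a smooth $\mu\ge0$, positively homogeneous of degree $1$ and vanishing near $T$, such that $\Delta_j(\zeta)+|d_j|\mu(\zeta)\ge|\zeta|/2$ for all $\zeta$ and all stationary $p_j$. Put $\mu_j=\sgn(d_j)\mu$ if $p_j$ is stationary, and $\mu_j=0$ otherwise.

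By \eqref{dir}, these $\mu_j$ satisfy the hypothesis of Lemma \ref{prim} in a smaller box. Let $\tau$ be the resulting function. Since $\mu_j(T)=0$, the derivative $\d_y\tau_j(0)$ does not depend on $j$. Subtract a linear function of $y$ to make it zero, and put $t'=\ell(g)+\tau$. By \eqref{chain}, on a regular trajectory near $\g$ with an end on $Y_j$,
$$\det\frac{\d(t',y')}{\d(x,y)}=\det\begin{pmatrix}\d_xt'&\d_yt'_j\\ \d_xy'&\d_yy'_j\end{pmatrix}=\Delta_j(\zeta)+d_j\mu_j(\zeta)+o(|\zeta|).$$
In a small box this is at least $|\zeta|/3$: by the choice of $\mu$ if $p_j$ is stationary, and by \eqref{dir} otherwise.
\end{proof}

The last lemma of this section extends estimates across the non-regular trajectories.

\begin{lemma}\label{remove}
Let $\psi$ be continuous on a convex open set $U\subset\R^n$ and $C^1$ outside a closed set $S$. Assume that the graph of $\psi|_S$ has zero $n$-dimensional Hausdorff measure. If $\d_e\psi\ge c$ outside $S$ for some vector $e$, then $\psi(\xi+se)-\psi(\xi)\ge cs$ for $s>0$. In particular, $\psi$ is Lipschitz if $d\psi$ is bounded outside $S$, and $C^1$ if $d\psi$ extends continuously.
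\end{lemma}

\begin{proof}
Subtracting linear functions, we reduce to showing that $\d_e\psi>0$ outside $S$ makes $\psi$ non-decreasing in the direction $e$. Project the graph along $e$. By Fubini's theorem, $\psi(S\cap l)$ is a null set for almost every line $l$ parallel to $e$. If $\psi$ dropped between two points of such a line, we could take an intermediate value outside $\psi(S\cap l)$. At the last point between them where it is attained, $\d_e\psi\le0$, which is impossible. The remaining lines follow by continuity.
\end{proof}

In our applications, $\psi$ and the coordinates on $U$ are invariant functions that are $C^1$ on $Y$, and $S$ corresponds to the non-regular trajectories. The graph of $\psi|_S$ then lies in a $C^1$ image of the null set $\d_2X$, so the hypothesis holds.

\section{The Holography Theorems without genericity}

From now on $v_i$ is a traversing field on $X_i$, and $Y_i=\d X_i$ for $i=1,2$. We use Nachbin's extension theorem \cite[Chapter I]{N}: on a compact Hausdorff space with a closed partial order, every continuous non-decreasing real function on a closed subset has a continuous non-decreasing extension to the whole space.

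\begin{theorem}\label{top}
For arbitrary traversing fields, every causal homeomorphism $\phi:Y_1\to Y_2$ extends to a conjugacy $\Phi:X_1\to X_2$.
\end{theorem}

\begin{proof}
The map $\phi$ induces a homeomorphism $\phi^{\mathcal T}:\mathcal T(v_1)\to\mathcal T(v_2)$. Order $X_1$ along trajectories. This order is closed, because $\mathcal T(v_1)$ is Hausdorff. The function $f_2\circ\phi$ is strictly increasing on $Y_1$.

Let $[P,Q]$, $P\neq Q$, be a flow segment in the interior of $X_1$. Extend $f_2\circ\phi$ to a strictly increasing function on $Y_1\cup\{P,Q\}$, and then to $X_1$ by Nachbin's theorem. Truncate the result at the extreme values of $f_2$. This function takes different values at the ends of all segments close to $[P,Q]$. So countably many such functions $F_1,F_2,\dots$ suffice for all interior segments. Put $F=\sum2^{-k}F_k$. Then $F=f_2\circ\phi$ on $Y_1$. It is strictly increasing on trajectories, since a flow segment either lies in $Y_1$ or contains an interior segment.

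Hence $F$ maps each trajectory $\g$ homeomorphically onto $f_2(\phi^{\mathcal T}\g)$. The embeddings $(\phi^{\mathcal T}\Gamma_1,F)$ and $(\Gamma_2,f_2)$ have the same image in $\mathcal T(v_2)\times\R$, and we put $\Phi=(\Gamma_2,f_2)^{-1}\circ(\phi^{\mathcal T}\Gamma_1,F)$.
\end{proof}

We use $\Phi$ to identify invariant functions on $X_1$ and on $X_2$.

Let $v_1$ have finite type, and let $E\subset Y_1$ be the closure of the set of points of even multiplicity. Outside $E$ the function $\d_sx=-v_1z_1$ does not change sign along arcs, so it is locally non-negative or locally non-positive. Thus $Y_1\setminus E$ is the disjoint union of two open sets $O^+$ and $O^-$. They consist, respectively, of first and of last points of trajectories that are not singletons.

In general $f_2\circ\phi$ does not extend to a Lyapunov function of $v_1$. The following substitute is enough.

\begin{lemma}\label{lyap}
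Let $v_1$ have finite type, let $\Phi$ be a conjugacy extending a diffeomorphism $\phi$, and put $F=f_2\circ\Phi$. For every $\delta>0$, the field $v_1$ has a Lyapunov function $f_1$ with $|f_1-F|<\delta$, such that $\b=(F-f_1)|_{Y_1}$ has compact support in $O^+\cup O^-$ and $\pm\b\ge0$ on $O^\pm$. If $E=\d_2X_1$, one can arrange $\b=0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{legs}(a) to $g=(\xi,\xi')$, where $\xi'$ are box coordinates on $X_2$. It gives $d\phi(v_1)=c\,v_2$ on $E$, with $c$ continuous and nonzero. We claim that $c>0$.

It suffices to consider a point $p$ whose even multiplicity $k$ is locally minimal among even multiplicities, since such points are dense in $E$. Near $p$, on each arc, $\d_sx$ has at most $k-1$ zeros counted with order, and it changes sign. By minimality it has a single zero, of order $k-1$. So near $p$ the set $E$ is the hypersurface $\{\d_s^{k-1}x=0\}$ in $Y_1$. It is transversal to $v_1$, with first points of trajectories on one side and last points on the other. Hence the same holds for $\phi(E)$ and $v_2$.

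Near $\phi(p)$ write $X_2=\{x'\ge a(u,y')\}$. We have $\d_ua\le0$ at first points and $\d_ua\ge0$ at last points. Also $a(\cdot,0)$ is constant on no interval, since $v_2$-trajectories have finitely many contacts. So $a(\cdot,0)$ has a strict extremum at $\phi(p)$. It is a minimum if the trajectory of $\phi(p)$ is a singleton, and a maximum otherwise. Accordingly $v_2$ points toward the last points in the first case, and toward the first points in the second. The same rule holds for $v_1$ at $p$, so $c>0$.

Now fix a trajectory $\g$ with contacts $p_j$, and a box around it. For $p_j\in E$ let $F_j$ be a smooth local extension of $f_2\circ\phi$. By the claim, $v_1F_j>0$ near $p_j$. Choose a smooth function $\varphi(u)$ with $\varphi'>0$ and $|\varphi-F|<\delta$ on $\g$. We require that $\varphi=F_j$ on the line $\xi=0$ near each $p_j\in E$, and that $\pm(F-\varphi)>0$ at a contact in $O^\pm$. Take cutoffs $\chi_j(u)$ with small support, equal to $1$ near $p_j$. Then $\varphi+\sum\chi_j\cdot(F_j-\varphi)$ has the required properties in a thin box. They survive patching by an invariant partition of unity.

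If $E=\d_2X_1$, the contacts outside $E$ are transversal. At these, too, $f_2\circ\phi$ has a local extension $F_j$ with $v_1F_j>0$. Using $F_j$ at all contacts gives $\b=0$.
\end{proof}

The next lemma does not involve flows.

\begin{lemma}\label{star}
Let $\Psi:X_1\to\hat X_2$ be a Lipschitz map that restricts to a smooth diffeomorphism $\phi:Y_1\to Y_2$. Let $L:TX_1\to\Psi^*T\hat X_2$ be a continuous bundle map that extends $d\phi$ and sends inward vectors to inward vectors. Assume that the maps
$$A_s=(1-s)L+sD\Psi,\qquad0\le s\le1,$$
have uniformly bounded inverses almost everywhere. Then $\Psi$ is a uniform limit of smooth diffeomorphisms $X_1\to X_2$ that extend $\phi$.
\end{lemma}

\begin{proof}
Write $\hat X_i=X_i\cup(Y_i\times[0,\infty))$, with a product metric on the end, and $X_i^\delta=X_i\cup(Y_i\times[0,\delta])$. Extend $\Psi$ by $\phi\times\mathrm{id}$. Extend $L$ by linear interpolation so that $L=D\Psi$ outside $X_1^\delta$. In the collar every $A_s$ is block triangular, with diagonal blocks $d\phi$ and a positive number. So $|A_s^{\pm1}|\le R$ almost everywhere on $\hat X_1$, for some $R\geq 1$.

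Fix a large $N$. For $0\le j\le N$ we construct bi-Lipschitz homeomorphisms $\sigma_j$ of $\hat X_1$, compactly supported in the interior of $X_1^{2\delta}$ and as close to the identity as we wish, and continuous isomorphisms $K_j:\Psi^*T\hat X_2\to\sigma_j^*T\hat X_1$, such that
\begin{equation}\label{euler}
D\sigma_j=K_j(A_{j/N}+e_j),\qquad|e_j|\le Cj/N^2,\qquad|K_j^{\pm1}|\le R(1+C/N)^j.
\end{equation}
Here $C$ depends only on $R$. Start with $\sigma_0=\mathrm{id}$ and $K_0=L^{-1}$.

Given step $j$, put $W=(D\Psi-L)(A_{j/N}+e_j)^{-1}$. Then $|W|\le4R^2$ for large $N$. Use $\sigma_j$ to regard
$$Z=K_jWK_j^{-1}=K_j(D\Psi-L)(D\sigma_j)^{-1}$$
as a compactly supported field of endomorphisms of $T\hat X_1$. Since $K_j$ and $L$ are continuous, in a small chart around $\sigma_j(a)$ the field $Z$ is uniformly as close as we wish to the Jacobian matrix of the Lipschitz map $\psi_a=K_j(a)\big(\Psi-L(a)\big)\circ\sigma_j^{-1}$. Here $L(a)$ is viewed as a linear map in coordinates.

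Regard $\psi_a$ as a local vector field. Take finitely many such charts, nearly isometric, and cutoffs $\chi_a\geq 0$ whose sum is at most $1$ and equals $1$ on $\supp Z$. For a narrow mollifier $\varrho$ put
$$V=\sum_a\chi_a\,(\psi_a-\psi_a*\varrho).$$
Then $V=o(1)$ and $\nabla V=Z-\sum\chi_a(Z*\varrho)+o(1)$, where $o(1)$ can be made uniformly arbitrarily small. By the continuity of $K_j$, the last sum equals $K_j\bar WK_j^{-1}$ with $\bar W$ \emph{continuous} and $|\bar W|\le5R^2$. By \eqref{euler}, $|\nabla V|$ is bounded independently of $N$. So for large $N$ the map $P\mapsto\exp_P(V(P)/N)$ is a bi-Lipschitz homeomorphism. Let $\sigma_{j+1}$ be its composition with $\sigma_j$. Up to parallel transport,
$$D\sigma_{j+1}=K_j\big(I+\tfrac1NW-\tfrac1N\bar W+o(1)\big)(A_{j/N}+e_j).$$
The middle factor is $(I-\frac1N\bar W)(I+\frac1NW)+O(N^{-2})$, and
$$(I+\tfrac1NW)(A_{j/N}+e_j)=A_{(j+1)/N}+e_j.$$
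So \eqref{euler} holds with $K_{j+1}=K_j(I-\frac1N\bar W)$.

For $k=\Psi\circ\sigma_N^{-1}$ we get $Dk\,K_N=D\Psi(D\Psi+e_N)^{-1}$. Thus $|Dk\,K_N-I|\le\frac12$ for large $N$. This condition on $Dk$ is convex and $K_N$ is continuous. So mollification in charts gives a smooth map close to $k$ which satisfies it with $\frac34$ in place of $\frac12$, and equals $\phi\times\mathrm{id}$ outside $X_1^{3\delta}$. This map is a proper local diffeomorphism, and distant points have one preimage. Hence it is a diffeomorphism, and it takes $X_1^{3\delta}$ onto $X_2^{3\delta}$. Push these collars back into $X_1,X_2$ and let $\delta\to0$.
\end{proof}

\begin{theorem}[Holography of the smooth structure]\label{main}
Let $v_1$ be a traversing field of finite type on $X_1$, and let $v_2$ be any traversing field on $X_2$. Then every causal smooth diffeomorphism $\phi:\d X_1\to\d X_2$ extends to a smooth diffeomorphism $X_1\to X_2$. Moreover, every conjugacy $\Phi$ that extends $\phi$ is a uniform limit of such diffeomorphisms.
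\end{theorem}

\begin{proof}
A conjugacy $\Phi$ exists by Theorem \ref{top}. In five steps we deform it slightly into a map to which Lemma \ref{star} applies.
\smallskip

{\bf(1)} \emph{Matching the levels.} Take $f_1,\b$ from Lemma \ref{lyap}, and normalize $v_if_i=1$. By the signs of $\b$, we have $f_2(\Phi\g)\subset f_1(\g)$ for every trajectory $\g$. So there is a topological embedding $\Upsilon:X_2\to X_1$ that maps each $\Phi\g$ into $\g$, with $f_1\circ\Upsilon=f_2$. The point $\Upsilon(\phi(p))$ is reached from $p\in Y_1$ by a flow arc of signed duration $\b(p)$. These arcs are pairwise disjoint, because $F$ is strictly increasing and $\b$ vanishes at intermediate contacts. The function $F$ varies by less than $\delta$ on each arc, and $|F\Upsilon-F\Phi^{-1}|<\delta$. Since $(\Gamma_1,F)$ is an embedding, the arcs become uniformly short and $\Upsilon\to\Phi^{-1}$ as $\delta\to0$. Fix $\delta$.
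\smallskip

{\bf(2)} \emph{Changing the transversal coordinates.} Around each trajectory take an adapted box $B$, and a box $B'\supset\Phi(B\cap X_1)$ with coordinates $(u,\xi')$ in which $\Phi$ preserves orientation. Near a regular $v_1$-trajectory, $\xi'=h(\xi)$ with $h$ smooth and $\det Dh\ge0$. For $g=(\xi,\xi')$, let $t$ be the arc length from Lemma \ref{prim} and $t'$ the function from Lemma \ref{second}.

Choose finitely many such data $(B_\a,B'_\a,t_\a,t'_\a)$, $1\le\a\le m$, for which the open sets $U_\a=X_1\cap\operatorname{int}B_\a$ cover $X_1$. Take invariant partitions of unity $\{\chi_\a\}$ on $X_1$ and $\{\chi'_\a\}$ on $X_2$, subordinate to $\{U_\a\}$ and $\{\Phi(U_\a)\}$.

For small $\e>0$ define $\Theta_1:X_1\to\hat X_1$ as follows. Start from $P$ and, successively for $\a=1,\dots,m$, translate the current point by $\e\chi_\a(P)t_\a(P)$ along the $x$-axis of $B_\a$. Define $\Theta_2:X_2\to\hat X_2$ in the same way, using $\e\chi'_\a t'_\a$ and the $x'$-axis of $B'_\a$. In box coordinates $\Theta_i=(u,\k_i)$, where $\k_i$ is invariant and $C^1$ on the boundary. As $\e\to0$, $\Theta_i$ tends to the inclusion, uniformly on $X_i$ and in $C^1$ on $Y_i$. So $\Theta_i|_{Y_i}$ extends to a $C^1$ diffeomorphism $\Xi_i$ of $\hat X_i$ close to the identity.

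We estimate derivatives with respect to $\xi$ on regular $v_1$-trajectories. The constants do not depend on the trajectory or on $\e$. For each such trajectory choose one of the boxes containing it. Let $H$ be the hyperplane in $\xi$-space spanned by the projections of the coordinate vectors $\d_y$ of the sheet at its first contact. By \eqref{chain}, $Dh$, $dt_\a$ and $dt'_\a$ are bounded on $H$. With $\Lambda=1+|Dh|$, the same formula gives $\Lambda\asymp|\d_xg|$ in every box, and $dt_\a,dt'_\a=O(\Lambda)$. Using a basis with $n-1$ vectors in $H$, we see that
\begin{equation}\label{minor}
\text{any determinant made of $n$ rows of $I,\ Dh,\ dt_\a,\ dt'_\a$ is $O(\Lambda)$.}
\end{equation}
The map $\k_2$ is a smooth function of $\xi'$ and the numbers $\e\chi'_\a t'_\a$. Therefore
$$D\k_2=(I+O(\e))\Big[Dh+\e\sum_\a\chi'_\a\,\big(\d_{x'_\a}+O(\e)\big)\otimes dt'_\a\Big].$$
By \eqref{minor}, the determinant of the bracket is $\det Dh+\e\sum\chi'_\a(J_\a+O(\e\Lambda))$. Here $J_\a$ is the Jacobian in Lemma \ref{second}, times a positive factor from the change of boxes, so $J_\a\asymp\Lambda$. The same computation applies to the map $\k^{(l)}$ given by the first $l$ translations in $\Theta_1$, with $I$ in place of $Dh$. For small $\e$ we obtain
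\begin{equation}\label{det}
\det D\k^{(l)}\asymp1+\e\Lambda\sum_{\a\le l}\chi_\a,\qquad\det D\k_2\asymp\det Dh+\e\Lambda.
\end{equation}
Also $D\k_1=I+O(\e)$ on $H$. Fix $\e$, and put $A=D\k_2\,(D\k_1)^{-1}$. By \eqref{minor}, \eqref{det} and Cramer's rule, there is $R$ such that
\begin{equation}\label{bilip}
|A|\le R,\qquad\det A\ge1/R
\end{equation}
on all regular trajectories.

Next, $\Theta_1$ is a homeomorphism onto $\Xi_1(X_1)$. To see this, work on a small transversal through an interior point. Suppose inductively that $\k^{(l-1)}$ is an orientation-preserving local homeomorphism. In the coordinates of $B_l$, the map $\k^{(l)}\circ(\k^{(l-1)})^{-1}$ changes only $x$. On regular trajectories its $x$-derivative is a ratio of two determinants from \eqref{det}, so it has a positive lower bound. By Lemma \ref{remove} the map is strictly increasing in $x$, which completes the induction.

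Now extend $\Xi_1^{-1}\Theta_1$ by the identity outside $X_1$. This map is uniformly close to the identity, and it is an orientation-preserving local homeomorphism off $Y_1$. By degree theory, each point off $Y_1$ has exactly one preimage. So no interior point goes to the exterior or, by openness, to $Y_1$. Hence the map restricts to a homeomorphism of $X_1$.
\smallskip

{\bf(3)} \emph{One linear map for each trajectory.} We claim that for each trajectory $\g$ there is a matrix $L_\g$ that satisfies the bounds \eqref{bilip} and
\begin{equation}\label{compat}
d(\k_2|_{Y_1})=L_\g\,d(\k_1|_{Y_1})\quad\text{at all contacts of $\g$.}
\end{equation}
Near $\g$, the map $\k=(\k_1,\k_2)$ is a smooth function of $g$ and of the $t_\a,t'_\a$. The maps $g$ of different boxes differ there by diffeomorphisms. By \eqref{rank}, the spaces $V_j=d\k(T_{p_j}Y_1)$ therefore span a space $V$ of dimension at most $n$. Each has dimension at least $n-1$, since $(u,\k_1)$ immerses $Y_1$. Either all $V_j$ coincide, or some leg links two different ones. In both cases some leg links sheets with $V_i+V_j=V$. At both ends of each trajectory of this leg, $d(\k_2|_{Y_1})=A\,d(\k_1|_{Y_1})$. Let $L_\g$ be a limit point of $A$ along the leg. Its graph contains $V_i+V_j=V$, which is \eqref{compat}.
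\smallskip

{\bf(4)} \emph{The new source.} Put $M=\Theta_1\Upsilon(X_2)$. Its boundary is parametrized by the injective $C^1$ map $\iota=\Theta_1\Upsilon\phi=(f_2\phi,\k_1)$. The map $\Theta_2\phi=(f_2\phi,\k_2)$ is an immersion, so by \eqref{compat} $\iota$ is one too. We extend $\iota$ to a $C^1$ diffeomorphism $\Xi:X_1\to M$ close to the inclusion.

Let $K\subset O^+\cup O^-$ be a compact neighborhood of $\supp\b$. The field $v_1$ points weakly into $\Theta_1(X_1)$ along $\Theta_1(O^+)$, and weakly out of it along $\Theta_1(O^-)$. Perturb it to a $C^2$-close field $v^*$ for which this holds strictly along $\Theta_1(K)$. For a small perturbation, the $v^*$-arcs of duration $\b(p)$ from the points $\Theta_1(p)$, $p\in Y_1$, are pairwise disjoint. Otherwise, since the $v_1$-arcs are disjoint, we would find arbitrarily short $v^*$-arcs that meet $\Theta_1(Y_1)$ twice near a point of $\Theta_1(\supp\b)$. This is impossible, because all crossings there have the same direction.

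So the $v^*$-flow gives product coordinates on a neighborhood of the arcs issuing from $\Theta_1(K)$. Sliding along $v^*$ in these coordinates, we get a $C^1$ diffeomorphism of $\hat X_1$ that moves each $\Theta_1(p)$ to the end of its arc. The resulting embedding of $Y_1$ tends to $\iota$ in $C^1$ as $v^*\to v_1$, so a further small diffeomorphism turns it into $\iota$. Let $\Xi$ be the composition of $\Xi_1$ with these two maps. The compact domains $\Xi(X_1)$ and $M$ have the same boundary in the connected open manifold $\hat X_1$, so they coincide.
\smallskip

{\bf(5)} \emph{Smoothing.} Consider
$$\Psi=\Theta_2\Upsilon^{-1}\Theta_1^{-1}:M\to\hat X_2,\qquad(u,\k_1)\mapsto(u,\k_2).$$
Almost everywhere $D\Psi=1\oplus A$. By \eqref{bilip} and Lemma \ref{remove}, $\Psi$ is locally Lipschitz in the interior of $M$, with a uniform constant. Since $M$ is a $C^1$ domain, $\Psi$ is Lipschitz.

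Let $\eta>0$. By \eqref{compat}, on a small invariant neighborhood of $\g$ we have $|d\k_2-L_\g\,d\k_1|\le\eta$ on $TY_1$. So there $1\oplus L_\g$ is within $O(\eta)$ of $d(\Psi|_{\d M})$ on $T\d M$. At a point of a regular trajectory it is within $O(\eta)$ of $D\Psi$ on the hyperplane $\R\d_u\oplus D\k_1(H)$. Patch the maps $1\oplus L_\g$ by a partition of unity into a continuous bundle map $L$. Correct it by $O(\eta)$ so that it extends $d(\Psi|_{\d M})$ exactly.

At almost every point, $(1-s)L+sD\Psi$ is now within $O(\eta)$ of a convex combination of uniformly bounded matrices that agree on a hyperplane and whose determinants have a positive lower bound. The determinant is an affine function on matrices that agree on a hyperplane. The bounds do not depend on $\eta$. So for small $\eta$ the maps $(1-s)L+sD\Psi$ have positive determinants and uniformly bounded inverses.

Transport $L$ to the map $\Xi_2^{-1}\Psi\,\Xi:X_1\to\hat X_2$, which restricts to $\phi$. In box coordinates $L$ preserves orientation and $\phi$ preserves the boundary orientation. Hence $L$ sends inward vectors to inward vectors, and Lemma \ref{star} applies. Finally, $\Xi_2^{-1}\Psi\,\Xi$ is uniformly as close to $\Phi$ as we wish, if $\delta$ and then $\e$ are small.
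\end{proof}

\begin{example}\label{ex}
In Theorem \ref{main} the diffeomorphism cannot be required to be a conjugacy, even for analytic data. Let $v_i=\d_u$, and take
$$X_1=\{u^4+|\xi|^2\le1\},\qquad X_2=\{u^2+|\xi|^2\le1\}.$$
The radial projection $Y_1\to Y_2$ is a causal diffeomorphism. The tangencies have multiplicities $4$ and $2$, so no conjugacy is a smooth diffeomorphism.

Singularities also occur in the interior. Let $X_1\subset\R\times(\R/2\pi\mathbb Z)$ be bounded by the curves $s\mapsto(c+\sin s,\,s-\sin s)$, $c=0,1$. Let $X_2=[0,1]\times(\R/2\pi\mathbb Z)$, and let $\phi$ send these points to $(c,s)$. Every conjugacy extending $\phi$ inverts $s\mapsto s-\sin s$ in the second coordinate. So it is Lipschitz near no point of the trajectory $\xi=0$.

The smoothness of $\phi$ is needed as well. For homeomorphic, non-diffeomorphic closed manifolds $N_1,N_2$, the product flows on $[0,1]\times N_i$ are related by a causal homeomorphism. \hfill$\diamondsuit$
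\end{example}

One transversality condition excludes such examples. Call $v$ {\sf $1$-generic} if $0$ is a regular value of $vz|_Y$.

\begin{theorem}\label{smooth}
In the setting of Theorem \ref{main}, assume that $v_1$ is $1$-generic. Then $\phi$ extends to a conjugacy that is a smooth map. It extends to a conjugacy that is a smooth diffeomorphism if and only if $v_2$ is $1$-generic.
\end{theorem}

\begin{proof}
The function $v_1z_1$ takes both signs near each point of $\d_2X_1$, so $E=\d_2X_1$. In an adapted box, let $\psi$ be invariant and smooth on $Y_1$. By Lemma \ref{legs}(a), $\d_s\psi_j$ vanishes on $E$, the regular zero set of $\d_sx_j$. So $\d_s\psi_j/\d_sx_j$ is smooth. By \eqref{chain}, $\d_x\psi$ and $\d_y\psi$ extend to smooth functions on $Y_1\cap B$. They are invariant, since they agree at the ends of regular trajectories and the legs link all contacts. By induction and Lemma \ref{remove}, $\psi$ is smooth in the interior, with all derivatives continuous up to the boundary. So $\psi$ is smooth on $B\cap X_1$.

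In particular $\xi'$ is smooth on $B\cap X_1$. Take $\b=0$ in Lemma \ref{lyap}. Then $\Upsilon^{-1}=(u,\xi')$ is a smooth conjugacy extending $\phi$. Its Jacobian $J\ge0$ is invariant. Restricting the identity $d\xi'_1\wedge\dots\wedge d\xi'_n=J\,d\xi_1\wedge\dots\wedge d\xi_n$ to $Y_1$, we see that $(v_2z_2)\circ\phi$ equals $J\cdot v_1z_1$ times a non-vanishing function. If $J$ vanishes somewhere, it vanishes at a contact. Being non-negative, it vanishes there to second order along $Y_1$, so $v_2$ is not $1$-generic. This proves the ``if'' part. Conversely, a conjugating diffeomorphism preserves $1$-genericity.
\end{proof}

Boundary generic fields are $1$-generic and of finite type. So Theorem \ref{smooth} contains the smooth assertions of \cite[Theorem 4.1]{K1}, without Property $\mathsf A$ and without the higher transversality conditions.

\section{On applications to analytic, time-dependent and geodesic flows}

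\begin{corollary}\label{an}
Let $v$ be a real analytic traversing field on a compact connected real analytic manifold $X$ with analytic boundary. Let $X'$ carry a smooth traversing field with the same smooth boundary and the same causal order. Then there is a diffeomorphism $X\to X'$ that is the identity on the boundary.
\end{corollary}

\begin{proof}
The points of infinite multiplicity form a compact set. By analyticity, it contains a two-sided flow arc through each of its points. A Lyapunov function has no maximum on such a set, so the set is empty. Apply Theorem \ref{main}.
\end{proof}

Consider next a time-dependent vector field $w_t$ on a manifold $N$, and a compact connected domain $X\subset N\times\R$ with smooth boundary. The field $(w_t,1)$ is traversing on $X$. By Theorem \ref{top}, the causal order on $\d X$ determines $X$ and its foliation, up to a homeomorphism that fixes $\d X$. If $w_t$ and $X$ are analytic, it also determines $X$ up to a diffeomorphism that fixes $\d X$. This removes the genericity hypothesis from the topological part of the Causal Holography Principle of \cite{K1}, and of its Hamiltonian version.

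The same applies to the geodesic flow on the unit tangent bundle $SM$ of a compact non-trapping Riemannian manifold, which is traversing \cite{K3}. For connected $M_1,M_2$ of dimension at least $2$, every causal homeomorphism $\d SM_1\to\d SM_2$ extends to a conjugacy of the geodesic flows, with no assumption on the shape of the boundaries. If it is a diffeomorphism and $M_1$ is analytic, together with its boundary and metric, then it also extends to a diffeomorphism $SM_1\to SM_2$.

\begin{question}\label{q}
Does Theorem \ref{main} remain true when both fields have tangencies of infinite order? \hfill$\diamondsuit$
\end{question}

We have neither a proof nor a counterexample. Our argument depends on the comparison of leading terms in Lemma \ref{legs}, which is unavailable at flat tangencies. By Theorem \ref{top}, a counterexample would have to come from different smoothings of one topological manifold, relative to its boundary.

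\end{document}
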